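\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Conference key and secret key across cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that secret key across every bipartition of a multipartite quantum state does not imply conference key. Specifically, we construct a tripartite state which yields secret key at a positive rate as soon as any two of the parties meet. When all three are separated, no two of them can obtain even one secret bit from any number of copies, even with the third as a trusted helper. More generally, we determine which families of partitions of $N$ parties arise as the partitions in which a given state yields conference key: they are exactly the families closed under merging blocks. All our states have positive partial transpose across every cut.
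\end{abstract}

\section{Introduction}

In bipartite key distillation, two distant parties use local operations and public discussion to turn copies of a quantum state into a common random string, unknown to an eavesdropper who holds the purification. In conference key distillation, three or more parties want to share one such string. The second task contains many instances of the first. If we cut the parties into two groups and let each group work in a single laboratory, a conference key becomes an ordinary key across the cut.

The problem we address is whether this necessary condition is also sufficient. In other words, if a state yields secret key across every cut, does it yield conference key?

The answer is affirmative in several basic cases. A classical source about which the eavesdropper has no side information has positive key capacity exactly when no cut splits it into independent parts \cite{CN}. For pure quantum states, the entanglement that two parties can distill with the help of the others is the minimum of the entropies of the cuts separating them \cite{SVW,HOW}. Cuts also govern entanglement distillation in the family of mixed states studied by D\"ur and Cirac \cite{DC}. For general mixed states, it is known that bound entangled states can yield conference key \cite{AH}, and that entanglement across every cut is necessary while genuine multipartite entanglement is not \cite{CKBM}; see \cite{DBWH} for general upper bounds. To our knowledge, the question above has remained open.

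A negative answer requires a proof that an entangled state yields no key. The first such proofs are very recent. An entangled bipartite state without key was constructed in \cite{OpenAI}. Faisal then showed that there are undistillable states with negative partial transpose \cite{Faisal}, and the absence of key was established for such states and for compositions of PPT channels in \cite{BHPTW,DBH}. Closely related is the failure of key repeaters with an untrusted middle station \cite{BCHW,BTH}. These results do not decide our problem. We need a state for which \emph{every} bipartite problem has a positive rate, and all our parties are trusted.

In this paper we prove that cuts do not determine conference key, and that no other coarse graining of the parties does either.

\begin{thm}\label{main}
There is a tripartite state with positive distillable key across each of its three cuts and with zero distillable conference key. More generally, a family of partitions of $N$ parties is the family of partitions in which some state yields conference key if and only if it is closed under merging blocks. The state can be chosen so that, in every partition outside the family, no two blocks can obtain a secret bit, even with the help of all the others.
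\end{thm}

We take from \cite{OpenAI,Faisal,BHPTW,DBH} the idea of writing a state by means of a product of local completely positive maps and of comparing this product with a copositive map. Steps 2 and 3 in the proof of Proposition \ref{eve} are a version of that argument. What we add is a comparison that is valid only on inputs which are separable among all the parties. It consists of several operator inequalities, each holding after a different partial transposition, and so it is allowed to break down when two parties meet. The states themselves are in the spirit of unlockable bound entanglement \cite{Smolin} and data hiding \cite{DLT}.

Section \ref{secproblem} states the problem precisely, and Section \ref{seclock} defines the states. Section \ref{secmodel} contains a criterion for the absence of key, which we apply in Section \ref{secproof} to prove Theorem \ref{main}.

\section{The conference key problem}\label{secproblem}

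All Hilbert spaces are finite dimensional and come with fixed bases. We write $e_k$ for basis vectors and $e_{kl}$ for matrix units. The symbol $\Gamma$ denotes partial transposition, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Let $\rho$ be a state shared by $N$ parties. By a partition we always mean a partition of $\{1,\dots,N\}$ into at least two blocks. A family $\FF$ of partitions is \emph{closed under merging} if every partition obtained by merging blocks of a member of $\FF$ is again in $\FF$.

In a \emph{$\pi$-protocol}, each block of the partition $\pi$ acts as a single party. The blocks start from $W=\rho^{\otimes n}$ and perform finitely many rounds of local instruments and public communication. At the end, each block has a private classical output. The eavesdropper, Eve, holds a purification of $W$ and the public transcript. Whatever else the blocks produce stays in their laboratories.

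The protocol yields a conference key of $\ell$ bits with error $\varepsilon$ if the state of the outputs and of Eve is within trace distance $\varepsilon$ of a state in which all outputs equal one uniformly distributed $\ell$-bit string, independent of Eve. We denote by $K_\pi(\rho)$ the supremum of the rates $\ell/n$ achievable with error tending to zero. If $\pi$ has two blocks, this is the usual distillable key across the cut $\pi$. Merged blocks can simulate separated ones, so the family
\[
\FF(\rho)=\{\pi : K_\pi(\rho)>0\}
\]
is closed under merging. The problem is whether it is determined by the cuts it contains.

We use two elementary facts about protocols. First, the event that the transcript is $m$ and that each block $B$ outputs $o_B$ is described by a positive product operator $\bigotimes_B X^B_{m,o_B}$. Second, in the standard purification, Eve's unnormalized state on an event described by $X$ is the transpose of $W^{1/2}XW^{1/2}$.

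We also need one example. By \cite{HPHH}, which builds on \cite{HHHO}, there is a state on $\Cx^4\otimes\Cx^4$ with positive partial transpose, and there are local measurements with outcomes $X,Y$, such that $I(X:Y)-I(X:\mathrm{Eve})>0$. This difference is an achievable key rate \cite{DW}, and it is continuous in the state. Adding a little white noise, we obtain a state $\gamma$ on $\Cx^4\otimes\Cx^4$ and a number $s>0$ such that
\begin{equation}\label{gamma}
\gamma>0,\qquad \gamma^\Gamma>0,\qquad
\frac{2\Id+s\gamma}{32+s}\ \text{ has positive distillable key.}
\end{equation}
We fix $\gamma$ and $s$ for the rest of the paper.

\section{Locked states}\label{seclock}

Let $D$ be a large integer, to be chosen in Section \ref{secproof} as a function of $\gamma$ and $s$ only. On $\Cx^D\otimes\Cx^D$, let $F$ be the flip, $\varphi=D^{-1/2}\sum_k e_k\otimes e_k$ and $\Phi=\varphi\varphi^*$. We call the operator
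\[
M=\frac{\Id+D\Phi}{1+D}
\]
a \emph{lock}. Integration over the unit sphere of $\Cx^D$ gives
\[
M=D\int zz^*\otimes\bar z\bar z^*\,dz,\qquad
\Id-M=D\int zz^*\otimes(\Id-\bar z\bar z^*)\,dz .
\]
Hence both $M$ and $\Id-M$ are separable. Moreover,
\begin{equation}\label{lock}
M\varphi=\varphi,\qquad 0\le M^\Gamma=\frac{\Id+F}{1+D}\le\frac2D\,\Id .
\end{equation}
So a party who holds both halves of a lock can make it take the value one, whereas it is small on all product states.

Given a partition $\pi$ and $j\in\{2,\dots,N\}$, define
\begin{equation}\label{component}
W_{\pi,j}=2\Id+s\,\gamma\otimes\bigotimes_{\{k,l\}}M_{kl}.
\end{equation}
Here the two registers of $\gamma$, the \emph{key registers}, belong to parties $1$ and $j$. The product runs over all pairs of distinct parties that lie in a common block of $\pi$, and $M_{kl}$ is a lock on two new registers, one held by $k$ and one by $l$. For a family $\FF$ of partitions, let $\rho_\FF$ be the state proportional to
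\[
\bigotimes_{\pi\in\FF}\ \bigotimes_{j=2}^N W_{\pi,j}.
\]
It is positive definite, and its partial transpose across every cut is positive.

\begin{lem}\label{unlock}
If $\pi\in\FF$, then $K_\pi(\rho_\FF)>0$.
\end{lem}

\begin{proof}
Every lock of $W_{\pi,j}$ lies inside a block of $\pi$, which can apply the measurement $\{\Phi,\Id-\Phi\}$ to it and announce the result. With positive probability all results are $\Phi$. By \eqref{lock}, the key registers are then left in the state proportional to $2\Id+s\gamma$. By \eqref{gamma}, the block containing party $1$ can therefore distill a key at a positive rate with each of the other blocks, using separate copies for each. It uses these keys as one-time pads to distribute a conference key.
\end{proof}

\section{Models and partial transposes}\label{secmodel}

We now turn to the absence of key. In this section there are $r+1$ parties, with Hilbert spaces $H_0,\dots,H_r$. We single out party $0$ and call him Bob. Put $[r]=\{1,\dots,r\}$, $H'=H_1\otimes\dots\otimes H_r$ and $H=H'\otimes H_0$. A positive operator is \emph{fully separable} if it is a sum of tensor products of positive operators, one factor for each party concerned.

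Let $\KK$ be an auxiliary Hilbert space. For an operator $T$ on $H\otimes\KK$ and $v,w\in\KK$, we write
\[
T_{v,w}=(\Id\otimes v)^*\,T\,(\Id\otimes w)\in B(H).
\]
For $S\subseteq[r]$, let $\Gamma_S$ be the transposition of the parties in $S$, and let $\Gamma_\KK$ be the transposition of $\KK$. We call $T$ \emph{stable} if $T^{\Gamma_S}\ge0$ for all $S\subseteq[r]$, including $S=\emptyset$.

\begin{defn}\label{model}
Let $W\ge0$ act on $H$, and let $\emptyset\ne S\subseteq[r]$. An \emph{$S$-model} of $W$ consists of a space $\KK=\bigoplus_\nu\KK'_\nu\otimes\KK^0_\nu$, a vector $\Omega\in\KK$, and selfadjoint operators $J,E$ on $H\otimes\KK$ with the following properties.
\begin{enumerate}
\item[(M1)] $J$ is stable, and $J=\bigoplus_\nu A_\nu\otimes B_\nu$ with $A_\nu\ge0$ acting on $H'\otimes\KK'_\nu$ and $B_\nu\ge0$ acting on $H_0\otimes\KK^0_\nu$.
\item[(M2)] $J_{\Omega,\Omega}=W$, and $E_{\Omega,v}=J_{\Omega,v}$ for all $v\in\KK$.
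\item[(M3)] $E^{\Gamma_\KK}\ge0$.
\item[(M4)] $(J+E)^{\Gamma_S}\ge0$ and $(J-E)^{\Gamma_S}\ge0$.
\item[(M5)] If $S\ne[r]$, then $E$ is stable.
\end{enumerate}
\end{defn}

\begin{lem}\label{closure}
\begin{enumerate}
\item[(a)] For fixed $S$, the operators that have an $S$-model are closed under sums, positive multiples and tensor products.
\item[(b)] If $W=\sum_\nu X_\nu\otimes Y_\nu$, with $X_\nu$ stable on $H'$ and $Y_\nu\ge0$ on $H_0$, then $W$ has an $S$-model for every $S$. In particular, this holds if $W$ is fully separable.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take direct sums, multiples and tensor products of models. The only point to check is (M4) for tensor products, which follows from
\[
2(J\otimes J'\pm E\otimes E')=(J+E)\otimes(J'\pm E')+(J-E)\otimes(J'\mp E').
\]
For (b), let all $\KK'_\nu$ and $\KK^0_\nu$ be one dimensional, and take $\Omega=(1,\dots,1)$ and $J=E=\bigoplus_\nu X_\nu\otimes Y_\nu$.
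\end{proof}

The essential feature of the next proposition is that different tensor factors may have models for different sets $S$.

\begin{prop}\label{eve}
Let $W=W_1\otimes\dots\otimes W_q$ be positive definite, where each $W_c$ has an $S_c$-model for some $S_c$. Let $P_0,P_1$ be fully separable on $H'$, and let $Q_0,Q_1\ge0$ act on $H_0$. Put
\[
p_{ij}=\Tr[W(P_i\otimes Q_j)],\qquad \tau_i=W^{1/2}(P_i\otimes Q_i)W^{1/2}.
\]
Then there is a projection $\Pi$ on $H$ such that
\begin{equation}\label{guess}
\Tr[\tau_0\Pi]+\Tr[\tau_1(\Id-\Pi)]\le p_{01}+p_{10}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{closure}(a) we may assume that the sets $S_c$ are distinct, and we order them so that $S_c\ne[r]$ for $c<q$. Let $\KK,\Omega,J,E$ be the tensor products of the corresponding objects of the $q$ models. They satisfy (M1)--(M3). Write $X_i=P_i\otimes Q_i$.

\emph{Step 1.} We have
\[
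J-E=\sum_{c=1}^q E_1\otimes\dots\otimes E_{c-1}\otimes(J_c-E_c)\otimes J_{c+1}\otimes\dots\otimes J_q .
\]
By (M5), (M4) and (M1), the $c$-th summand becomes positive under $\Gamma_{S_c}$. The operator $X_i\otimes vv^*$ stays positive under every $\Gamma_S$. Pairing it with each summand, we find
\begin{equation}\label{compare}
\Tr[E_{v,v}X_i]\le\Tr[J_{v,v}X_i]\qquad(v\in\KK,\ i=0,1).
\end{equation}

\emph{Step 2.} We claim that there is a vector $v\in\KK$ with
\begin{equation}\label{split}
\Tr[J_{v,v}X_0]+\Tr[J_{\Omega-v,\Omega-v}X_1]\le\tfrac14(p_{01}+p_{10}).
\end{equation}
Two positive semidefinite forms can be diagonalized in a common, not necessarily orthogonal, basis. For each $\nu$, do this for the forms $w\mapsto\Tr[(A_\nu)_{w,w}P_i]$, $i=0,1$, on $\KK'_\nu$, and for the forms $w\mapsto\Tr[(B_\nu)_{w,w}Q_j]$, $j=0,1$, on $\KK^0_\nu$. In the resulting product basis of $\KK$, all four forms $w\mapsto\Tr[J_{w,w}(P_i\otimes Q_j)]$ are diagonal. At a given basis vector their entries are $a_ib_j$, with $a_i,b_j\ge0$.

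Let $z$ be the coordinate of $\Omega$ at that basis vector. Give $v$ the coordinate $z\,a_1b_1/(a_0b_0+a_1b_1)$, where $0/0=0$. The contribution to the left side of \eqref{split} is
\[
|z|^2\,\frac{a_0b_0\,a_1b_1}{a_0b_0+a_1b_1}
\le\frac{|z|^2}{2}\sqrt{a_0b_1\,a_1b_0}
\le\frac{|z|^2}{4}(a_0b_1+a_1b_0).
\]
Summing over the basis and using $J_{\Omega,\Omega}=W$ proves \eqref{split}.

\emph{Step 3.} Put $R=J_{\Omega,v}=E_{\Omega,v}$. Since $J\ge0$ and $E^{\Gamma_\KK}\ge0$, we have
\[
\begin{pmatrix}W&R\\R^*&J_{v,v}\end{pmatrix}\ge0,\qquad
\begin{pmatrix}W&R^*\\R&E_{v,v}\end{pmatrix}\ge0 .
\]
With $L=W^{-1/2}RW^{-1/2}$, taking Schur complements gives
\[
W^{1/2}L^*LW^{1/2}\le J_{v,v},\qquad W^{1/2}LL^*W^{1/2}\le E_{v,v}.
\]
The operator $Z=(L+L^*)/2$ satisfies $Z^2\le(L^*L+LL^*)/2$. Together with \eqref{compare}, this yields $\Tr[\tau_0Z^2]\le\Tr[J_{v,v}X_0]$. Replacing $v$ by $\Omega-v$ replaces $L$ by $\Id-L$, so in the same way $\Tr[\tau_1(\Id-Z)^2]\le\Tr[J_{\Omega-v,\Omega-v}X_1]$.

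Let $\Pi$ be the spectral projection of $Z$ for $[\frac12,\infty)$. Then $\Pi\le4Z^2$ and $\Id-\Pi\le4(\Id-Z)^2$, so \eqref{guess} follows from \eqref{split}.
\end{proof}

\section{Cuts do not determine conference key}\label{secproof}

We can now state the precise form of Theorem \ref{main}.

\begin{thm}\label{precise}
There is a value of $D$ for which the following holds for every $N$ and every family $\FF$ of partitions that is closed under merging.
\begin{enumerate}
\item[(a)] If $\pi\in\FF$, then $K_\pi(\rho_\FF)>0$.
\item[(b)] Let $\sigma\notin\FF$, and consider any $\sigma$-protocol on any number of copies of $\rho_\FF$. Let $Y$ be a bit output by one block, and let $X$ be a bit computed from the outputs of the other blocks. Then Eve has a guess $X'$ such that
\begin{equation}\label{bound}
\Pr[X=Y\ne X']\le\Pr[X\ne Y].
\end{equation}
In particular, $(X,Y)$ is at trace distance at least $1/4$ from a secret bit, and $K_\sigma(\rho_\FF)=0$.
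\end{enumerate}
Consequently $\FF(\rho_\FF)=\FF$.
\end{thm}

The first assertion of Theorem \ref{main} is the case $N=3$ of the following corollary.

\begin{cor}
For every $N\ge3$ there is a state that yields conference key whenever at least two of the $N$ parties meet, but from which no two parties can obtain a secret bit when all are separated. The rates in the first case can be made arbitrarily large.
\end{cor}

\begin{proof}
Let $\FF$ consist of all partitions except the partition into singletons. To increase the rates, pass to a tensor power of $\rho_\FF$.
\end{proof}

Part (a) of Theorem \ref{precise} is Lemma \ref{unlock}. For part (b) we must find models for the operators \eqref{component}. We return to the notation of Section \ref{secmodel}, and begin with a way of producing models.

\begin{lem}\label{criterion}
Let $J_1=A\otimes B$ be an operator on $H\otimes\KK_1$ that satisfies (M1) with a single summand. Let $\omega\in\KK_1$, and put
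\[
V_1=(J_1)_{\omega,\omega},\qquad V=\Id+V_1,\qquad R=(\Id\otimes\omega)^*J_1 .
\]
For a selfadjoint $G$ on $H\otimes\KK_1$, consider the operator
\[
\widehat E=\begin{pmatrix}V&R\\R^*&G\end{pmatrix}
\]
on $H\otimes\KK$, where $\KK=\Cx\oplus\KK_1$. Suppose that
\begin{enumerate}
\item[(i)] $V_1^{\Gamma_S}\le\frac13\Id$, and for some $\mu>0$ we have $J_1^{\Gamma_S}\ge\mu\Id$ and $\|G^{\Gamma_S}\|\le\mu/2$;
\item[(ii)] $\widehat E^{\,\Gamma_\KK}\ge0$, and $\widehat E$ is stable if $S\ne[r]$.
\end{enumerate}
Then $V$ has an $S$-model.
\end{lem}

\begin{proof}
Define $\theta:\KK\to\KK_1$ by $\theta(c,v)=v-c\omega$, and put
\[
J=\Id\oplus J_1,\qquad\Omega=(1,\omega),\qquad E=J-\theta^*(J_1-G)\theta .
\]
Property (M1) is clear, and (M2) holds because $\theta\Omega=0$.

The map $g(c,v)=c\,\Omega+(0,v)$ is invertible on $\KK$, and $g^*Eg=\widehat E$. Conjugation by $g$ commutes with each $\Gamma_{S'}$, $S'\subseteq[r]$, and under $\Gamma_\KK$ it becomes conjugation by $\bar g$. Thus (M3) and (M5) follow from (ii).

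By (i) we have $0\le(J_1-G)^{\Gamma_S}\le\frac32J_1^{\Gamma_S}$, and so $(J-E)^{\Gamma_S}\ge0$. Let $|\cdot|$ be the norm defined by $J_1^{\Gamma_S}$. For $\xi\in H$ and $\eta\in H\otimes\KK_1$, the quadratic form of $(J-E)^{\Gamma_S}$ at $(\xi,\eta)$ is at most
\[
\tfrac32|\eta-\xi\otimes\omega|^2\le2|\eta|^2+6|\xi\otimes\omega|^2
=2|\eta|^2+6\langle\xi,V_1^{\Gamma_S}\xi\rangle\le2|\eta|^2+2\|\xi\|^2 .
\]
This says that $(J-E)^{\Gamma_S}\le2J^{\Gamma_S}$, which is the other half of (M4).
\end{proof}

The following proposition is the main step.

\begin{prop}\label{locked}
There is a value of $D$, depending only on $\gamma$ and $s$, with the following property. Distribute the registers of
\[
W=2\Id+s\,\gamma\otimes M\otimes\dots\otimes M
\]
among the parties $0,\dots,r$ in any way such that the two halves of at least one lock belong to different parties. Then $W$ has an $S$-model for some $S$.
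\end{prop}

\begin{proof}
\emph{Reduction to one lock.} Let $M$ be a lock whose halves $u,u'$ belong to different parties, and let $M'$ be the tensor product of the other locks. Then
\[
W=T\otimes M'+2\Id\otimes(\Id-M'),\qquad T=2\Id+s\gamma\otimes M .
\]
Both $M'$ and $\Id-M'$ are fully separable, being sums of tensor products of the operators $M$ and $\Id-M$. By Lemma \ref{closure} it suffices to treat $T$.

If Bob holds both key registers or neither, then
\[
T=(2\Id+s\gamma)\otimes M+2\Id\otimes(\Id-M)
\]
has the form required in Lemma \ref{closure}(b), because $\gamma^\Gamma\ge0$. So assume that Bob holds exactly one key register, $\beta$, and call the other one $\alpha$. For $0<p\le1$ we can write
\[
T=V+(\Id-p\gamma)\otimes\Id,\qquad V=\Id+\gamma\otimes(p\Id+sM).
\]
The operator $\Id-p\gamma$ is separable, since $\|p\gamma\|_2\le1$ \cite{GB}. It remains to find a model of $V$, and we will do so with Lemma \ref{criterion}.

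\emph{The key registers.} Let $\KK_\gamma=\Cx^4\otimes\Cx^4$ and $\omega_\gamma=\sum_ke_k\otimes e_k$. For $\kappa>0$ put
\[
A_\gamma=\gamma-\frac{\kappa}{1+4\kappa}\,(\Tr_\beta\gamma)\otimes\Id,\qquad
B_\gamma=\sum_{k,l}e_{kl}\otimes e_{kl}+\kappa\Id .
\]
We let $A_\gamma$ act on $\alpha$ and the first factor of $\KK_\gamma$, and $B_\gamma$ on $\beta$ and the second factor. Then $J_\gamma=A_\gamma\otimes B_\gamma$ satisfies
\[
(J_\gamma)_{\omega_\gamma,\omega_\gamma}=A_\gamma+\kappa\,(\Tr_2A_\gamma)\otimes\Id=\gamma ,
\]
where $\Tr_2$ is the trace over the second factor. By \eqref{gamma} we can fix $\kappa$ so small that $A_\gamma$ and $A_\gamma^\Gamma$ are positive definite. Let $R_\gamma=(\Id\otimes\omega_\gamma)^*J_\gamma$, and choose constants $\lambda,C>0$ with
\[
J_\gamma\ge\lambda\Id,\qquad J_\gamma^{\Gamma_\alpha}\ge\lambda\Id,\qquad C\ge2\|R_\gamma\|_2^2 .
\]
We choose them to be valid whichever of the two registers of $\gamma$ is Bob's.

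\emph{The constants.} Put $p=\min\{1/6,\ \lambda/(80C)\}$ and $\mu=p\lambda/4$, and let
\[
x=\frac{p-s/(D+1)}{1+1/(2D)}\le p,\qquad y=\frac{2sD}{D+1}\le2s .
\]
We fix $D$ so large that
\begin{equation}\label{constants}
x\ge\frac p2,\qquad p+\frac{2s}{D}\le\frac13,\qquad
5C\Big(p^2+\frac{4s^2}{D}\Big)\le\frac\mu2 .
\end{equation}
This is possible because $5Cp^2\le\mu/4$.

In both cases below, $V_1=\gamma\otimes(p\Id+sM)$, and $\Gamma_S$ transposes exactly one half of the lock. Since $\gamma$ and $\gamma^\Gamma$ are states, \eqref{lock} and \eqref{constants} give $V_1^{\Gamma_S}\le\frac13\Id$.

\emph{Case 1: Bob holds neither half of the lock.} Let $S$ consist of the party who holds $u$. Take $\KK_1=\KK_\gamma$, $\omega=\omega_\gamma$ and
\[
J_1=J_\gamma\otimes(p\Id+sM),\qquad G=C\,\Id\otimes(p^2\Id+s^2M).
\]
The operator $J_1$ satisfies (M1), the lock being part of $A$. We have $J_1^{\Gamma_S}\ge p\lambda\Id\ge\mu\Id$ and $\|G^{\Gamma_S}\|\le C(p^2+2s^2/D)\le\mu/2$, so (i) holds.

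For (ii), define an operator on the key registers and $\Cx\oplus\KK_\gamma$ by
\[
U(t)=\begin{pmatrix}\frac12\Id&tR_\gamma\\tR_\gamma^*&Ct^2\Id\end{pmatrix}.
\]
Transposing $\alpha$, or transposing $\Cx\oplus\KK_\gamma$, changes neither the diagonal blocks nor the Hilbert--Schmidt norm of the off-diagonal block. Since $C\ge2\|R_\gamma\|_2^2$, the operator $U(t)$ and these two partial transposes are positive. Now
\[
\widehat E=U(p)\otimes\Id+U(s)\otimes M+
\begin{pmatrix}\frac12\Id\otimes(\Id-M)+V_1&0\\0&0\end{pmatrix}.
\]
As $M$, $\Id-M$ and $\gamma$ have positive partial transposes, each summand is stable and remains positive under $\Gamma_\KK$. This proves (ii).

\emph{Case 2: Bob holds one half of the lock, say $u'$.} Let $S=[r]$. Let $\KK_M=\KK_a\otimes\KK_b$, with $\KK_a=\KK_b=\Cx^D$, and put
\[
J_M=\Big(\Id+\frac D2\,\Phi\Big)_{u\KK_a}\otimes\big(x\Id+yD\,\Phi\big)_{u'\KK_b},
\]
where subscripts indicate the spaces acted on. For $i=(k,l)$ let $f_i=e_k\otimes e_l\in\KK_M$. Using $D\Phi=\sum_{k,l}e_{kl}\otimes e_{kl}$, we compute the operators $R_i=(J_M)_{\varphi,f_i}$ on the registers $u,u'$:
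\begin{equation}\label{rows}
R_i=\frac{x\,\delta_{kl}}{\sqrt D}\,\Id+\frac{x}{2\sqrt D}\,e_{lk}\otimes\Id
+\frac{y}{\sqrt D}\,\Id\otimes e_{kl}+\frac y2\,\varphi\,(e_k\otimes e_l)^* .
\end{equation}
In particular, by the definition of $x$ and $y$,
\[
(J_M)_{\varphi,\varphi}=\Big(x+\frac{x}{2D}+\frac yD\Big)\Id+\frac y2\,\Phi=p\Id+sM .
\]
Take $\KK_1=\KK_\gamma\otimes\KK_M$, $\omega=\omega_\gamma\otimes\varphi$ and $J_1=J_\gamma\otimes J_M$. The partial transpose of $\Id+\frac D2\Phi$ is $\Id+\frac12F\ge\frac12\Id$. Hence $J_1$ satisfies (M1), and
\[
J_1^{\Gamma_S}\ge\tfrac12\lambda x\,\Id\ge\mu\Id .
\]

Denote the four summands in \eqref{rows} by $R_i^{(1)},\dots,R_i^{(4)}$. For $m=1,\dots,4$, define $G_m$ on $u,u'$ and $\KK_M$ by
\[
(G_m)_{f_j,f_i}=R_i^{(m)}R_j^{(m)*}.
\]
Multiplying out the matrix units gives
\[
G_1=x^2\,\Phi_{\KK_a\KK_b},\qquad
G_2=\frac{x^2}{4D}\,F_{u\KK_b},\qquad
G_3=\frac{y^2}{D}\,F_{u'\KK_a},\qquad
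G_4=\frac{y^2}{4}\,\Phi_{uu'} .
\]
After transposition of $u$, the norms of these operators are $x^2$, $x^2/4$, $y^2/D$ and $y^2/(4D)$, respectively. Let $G=4C\,\Id\otimes(G_1+\dots+G_4)$, where $\Id$ acts on the key registers and $\KK_\gamma$. By \eqref{constants},
\[
\|G^{\Gamma_S}\|\le5C\,(x^2+y^2/D)\le\mu/2 ,
\]
so (i) holds.

It remains to check that $\widehat E^{\,\Gamma_\KK}\ge0$. For an orthonormal basis $(h)$ of $\KK_\gamma$ consisting of the vectors $e_k\otimes e_l$, write $R_{\gamma,h}=(J_\gamma)_{\omega_\gamma,h}$. We have the following inequalities between positive block matrices:
\[
[R_{\gamma,h}R_{\gamma,h'}^*]_{h,h'}\le C\,\Id,\qquad
[R_iR_j^*]_{i,j}\le4\sum_{m=1}^4\big[R_i^{(m)}R_j^{(m)*}\big]_{i,j}.
\]
The first holds because the left side has trace $\|R_\gamma\|_2^2$, and the second is the Cauchy--Schwarz inequality. Let $\widetilde R$ be the block column with entries $R_{\gamma,h}\otimes R_i$. Taking the tensor product of the two inequalities, we obtain $\widetilde R\widetilde R^*\le G^{\Gamma_{\KK_1}}$. Since $V\ge\Id$, it follows that
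\[
\widehat E^{\,\Gamma_\KK}=\begin{pmatrix}V&\widetilde R^*\\ \widetilde R&G^{\Gamma_{\KK_1}}\end{pmatrix}\ge0 .
\]
As $S=[r]$, nothing more is required in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}(b)]
Choose $D$ as in Proposition \ref{locked}. Regard the blocks of $\sigma$ as the parties $0,\dots,r$, with Bob being the block that outputs $Y$.

Let $\pi\in\FF$. Since $\FF$ is closed under merging and $\sigma\notin\FF$, some block of $\pi$ is not contained in a block of $\sigma$. Therefore every $W_{\pi,j}$ has a lock whose halves belong to different blocks of $\sigma$. By Proposition \ref{locked}, the state $W=\rho_\FF^{\otimes n}$ satisfies the hypothesis of Proposition \ref{eve}.

Fix a transcript $m$. The event that the transcript is $m$, $X=i$ and $Y=j$ is described by an operator $P_i\otimes Q_j$. Here $P_i$ is fully separable, because it is a sum of product operators over the outputs of the blocks $1,\dots,r$ that give $X=i$. Let $\Pi$ be the projection of Proposition \ref{eve}. On seeing $m$, Eve measures the transpose of $\Pi$, and she sets $X'=1$ if this outcome occurs and $X'=0$ otherwise. Then \eqref{guess} reads
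\[
\Pr[m,\ X=Y\ne X']\le\Pr[m,\ X\ne Y].
\]
Summing over $m$ gives \eqref{bound}.

Finally, consider the variable that equals $1$ if $X=Y\ne X'$, equals $-1$ if $X\ne Y$, and vanishes otherwise. By \eqref{bound} its expectation is at most $0$, whereas for a secret bit it is $1/2$. So the trace distance to a secret bit is at least $1/4$. Applying this to the first bit of a supposed conference key shows that $K_\sigma(\rho_\FF)=0$.
\end{proof}

\begin{remark}
The inequality \eqref{bound} was proved for each transcript separately, so it survives arbitrary public postselection. It also allows $X$ to depend on the private outputs of all the other blocks together. Thus the states $\rho_\FF$ are useless, in a partition outside $\FF$, for secret sharing schemes in which one block's bit is recovered by pooling the classical outputs of the others.
\end{remark}

\begin{remark}
For three parties $A,B,C$ there is a smaller example. Take the tensor product of three operators $2\Id+s\gamma\otimes M$, whose key registers and lock are shared by $(AB,BC)$, $(BC,CA)$ and $(CA,AB)$, respectively. If two parties meet, they open the lock that they share and obtain a key with the third. If all are separated, Propositions \ref{locked} and \ref{eve} apply as above.
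\end{remark}

\section{Summary}

We have shown that secret key across all cuts of a quantum state does not guarantee conference key. In fact, closure under merging is the only constraint on the partitions in which a state yields conference key.

Our proof uses in an essential way that the states have positive partial transposes. It therefore leaves open the corresponding question for entanglement, namely whether a state that is distillable across every cut always yields GHZ states.

\begin{thebibliography}{99}

\bibitem{AH} R. Augusiak and P. Horodecki, \emph{Multipartite secret key distillation and bound entanglement}, Phys. Rev. A \textbf{80} (2009), 042307.

\bibitem{BCHW} S. B\"auml, M. Christandl, K. Horodecki and A. Winter, \emph{Limitations on quantum key repeaters}, Nat. Commun. \textbf{6} (2015), 6908.

\bibitem{BHPTW} V. Blakaj, K. Horodecki, S. Poszwa, T. Theurer and M. Winczewski, \emph{NPT states with zero distillable secret key and the relative entropy of secrecy}, arXiv:2611.37775 (2026).

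\bibitem{BTH} V. Blakaj, T. Theurer and K. Horodecki, \emph{Secret key cannot be repeated through jointly undistillable states}, arXiv:2611.37916 (2026).

\bibitem{CKBM} G. Carrara, H. Kampermann, D. Bru\ss{} and G. Murta, \emph{Genuine multipartite entanglement is not a precondition for secure conference key agreement}, Phys. Rev. Research \textbf{3} (2021), 013264.

\bibitem{CN} I. Csisz\'ar and P. Narayan, \emph{Secrecy capacities for multiple terminals}, IEEE Trans. Inf. Theory \textbf{50} (2004), 3047--3061.

\bibitem{DBH} S. Das, S. B\"auml and K. Horodecki, \emph{The composition of any two PPT channels is key breaking}, arXiv:2612.02372 (2026).

\bibitem{DBWH} S. Das, S. B\"auml, M. Winczewski and K. Horodecki, \emph{Universal limitations on quantum key distribution over a network}, Phys. Rev. X \textbf{11} (2021), 041016.

\bibitem{DW} I. Devetak and A. Winter, \emph{Distillation of secret key and entanglement from quantum states}, Proc. R. Soc. A \textbf{461} (2005), 207--235.

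\bibitem{DLT} D. P. DiVincenzo, D. W. Leung and B. M. Terhal, \emph{Quantum data hiding}, IEEE Trans. Inf. Theory \textbf{48} (2002), 580--598.

\bibitem{DC} W. D\"ur and J. I. Cirac, \emph{Classification of multiqubit mixed states: separability and distillability properties}, Phys. Rev. A \textbf{61} (2000), 042314.

\bibitem{Faisal} I. Faisal, \emph{Bound entanglement with negative partial transpose exists in every local dimension at least three}, arXiv:2611.34921 (2026).

\bibitem{GB} L. Gurvits and H. Barnum, \emph{Largest separable balls around the maximally mixed bipartite quantum state}, Phys. Rev. A \textbf{66} (2002), 062311.

\bibitem{HHHO} K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, \emph{Secure key from bound entanglement}, Phys. Rev. Lett. \textbf{94} (2005), 160502.

\bibitem{HPHH} K. Horodecki, \L{}. Pankowski, M. Horodecki and P. Horodecki, \emph{Low-dimensional bound entanglement with one-way distillable cryptographic key}, IEEE Trans. Inf. Theory \textbf{54} (2008), 2621--2625.

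\bibitem{HOW} M. Horodecki, J. Oppenheim and A. Winter, \emph{Quantum state merging and negative information}, Comm. Math. Phys. \textbf{269} (2007), 107--136.

\bibitem{OpenAI} OpenAI, \emph{Entanglement with zero distillable secret key in local dimension ten}, preprint (2026), github.com/openai/math.

\bibitem{Smolin} J. A. Smolin, \emph{Four-party unlockable bound entangled state}, Phys. Rev. A \textbf{63} (2001), 032306.

\bibitem{SVW} J. A. Smolin, F. Verstraete and A. Winter, \emph{Entanglement of assistance and multipartite state distillation}, Phys. Rev. A \textbf{72} (2005), 052317.

\end{thebibliography}

\end{document}
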